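# A short proof of the correspondence between Morse flow trees and holomorphic disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Ekholm's theorem that the rigid holomorphic disks of a Legendrian submanifold $L\subset J^1(M)$ correspond to its rigid Morse flow trees, when $\dim L\le 2$ or the front of $L$ has only cusp edges. The disks are realized as holomorphic functions with values in a complexification of $M$. Near a cusp edge the flow equation is a stationary Burgers equation. Its $L^1$ inequality, applied first to trees and then to disks, replaces the local models and the gluing theory.

## 1. Introduction

Let $M$ be an $n$-manifold and give $J^1(M)=T^*M\times\mathbb R$ the contact form $dz-p\,dq$. The contact homology of a closed Legendrian submanifold $L\subset J^1(M)$ is defined by counting holomorphic disks in $T^*M$ [EES3]. Ekholm [E] proved that one may count trees of gradient lines in $M$ instead. This paper gives a simpler proof.

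For graphical Lagrangians, such a correspondence is due to Floer [Fl] for strips and to Fukaya and Oh [FO] for polygons. Iacovino [I] simplified the latter case by changing the equation. Bao and Zhu [BZ] have begun a treatment by obstruction bundles, and Cant and Chen [CC] proved a general compactness theorem for nearby Lagrangians. For fronts with cusps, Blakey [B] compactified spaces of trees with boundedly many edges, but we know of no proof of the correspondence other than that of [E].

Disks and trees have a *formal dimension*, and they are *rigid* if it is zero and they are transversely cut out (Section 2). An almost complex structure tamed by $\omega=dq\wedge dp$ is *regular* if every disk with one positive puncture and formal dimension $\le0$ is rigid. A metric on $M$ is *$P$-regular* if the simple flow trees with at most $P$ positive punctures and formal dimension $\le 0$ are rigid and finite in number. Here *simple* means that no vertex is multiply covered, which is automatic when $P=1$. Let $s_\lambda$ multiply $p$ and $z$ by $\lambda$, and put $L_\lambda=s_\lambda(L)$.

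**Theorem 1.1.** *Let $L\subset J^1(M)$ be a closed Legendrian submanifold and let $P>0$. If $n>2$, assume that the front has only cusp edges and that $P=1$. After an arbitrarily small perturbation of $L$ the following hold.*

*(a) The interior $\Omega$ of the set of $P$-regular metrics is dense.*

*(b) For every $g\in\Omega$ and all small $\lambda>0$ there is a regular $J_\lambda$ for $L_\lambda$ whose rigid disks with at most one positive puncture are in bijection with the rigid flow trees of $(L,g)$ with one positive puncture. The bijection preserves the punctures and the homotopy class of the boundary.*

*Hence the contact homology of $L$ is computed by counting rigid flow trees.*

The wording differs from the arXiv version of [E] in four ways.

1. Ekholm first rounds the cusps of $L_\lambda$. Rounding is induced by a Hamiltonian isotopy of $T^*M$, so his form of (b) follows from ours.
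2. His regular metrics satisfy a preliminary transversality condition and form an open set. Our $\Omega$ contains every open set of regular metrics.
3. We admit two kinds of transversely cut out vertices missing from his list: funnels, and trivalent vertices on several cusp edges. They survive perturbation (Subsection 7.3). A metric that is regular in his narrower sense is regular in ours, with the same rigid trees.
4. He states (a) for all $n$ and $P$. This fails for $n\ge3$, $P\geq 2$ (Subsection 7.3). Part (b) is unaffected, since it uses only $1$-regularity.

### 1.1. Outline and statements of two theorems

Section 2 introduces *weak trees*, which may have infinitely many short branches ending on the cusp edge. These branches are the shocks of a Burgers equation. Call $(L,g)$ *strongly regular* if every weak tree with one positive puncture and formal dimension $\le0$ is rigid. Section 3 shows that this condition is open and dense. The proof uses Kruzhkov's $L^1$ inequality [Kr] and random perturbations in the spirit of [HSY].

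Section 4 constructs $J_\lambda$. Section 5 proves the next result by adapting Duval's proof [D] of the reverse isoperimetric inequality of Groman and Solomon [GS].

**Theorem 1.2.** *A sequence of $J_\lambda$-holomorphic disks with one positive puncture, $\lambda\to0$, has a subsequence converging to a possibly broken weak tree with the same punctures and the same boundary homotopy class.*

Section 6 proves the converse by the continuity method. Its key estimate is Kruzhkov's inequality again, in the guise of Kato's inequality [Ka]. No uniform right inverse or quadratic estimate is needed.

**Theorem 1.3.** *Let $(L,g)$ be strongly regular and real analytic near the points where its rigid trees meet the cusp edge. For each rigid tree $\Gamma$ and all small $\lambda$, the neighborhood $\mathcal N$ of $\Gamma$ defined in Subsection 6.1 contains exactly one $J_\lambda$-holomorphic disk, and this disk is rigid.*

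Until Section 7, fronts have only cusp edges and there is one positive puncture.

No result of [E] is used. We take as known the Fredholm theory, the index formula (2.2) and Gromov compactness for fixed $\lambda$ [EES1–3], together with monotonicity and local elliptic estimates [Si]. We also use jet transversality, and the smoothness of the invariant manifolds and stable fibrations of a normally hyperbolic manifold of zeros [Fe].

## 2. Definitions of disks and trees

Subsection 2.1 fixes notation for the front and the disks. The remaining subsections define flow trees, rigid trees and weak trees.

### 2.1. The front and the disks

Let $\pi\colon L\to M$ be the projection and $\Sigma$ its critical set. We call $\pi(\Sigma)$ the *caustic*. The metric turns the covector $p$ into a vector $\xi$. Near a point of $\Sigma$ there are a coordinate $v$ on $L$ and functions $x,f$ on $M$, with $dx\ne0$, such that
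$$x=v^2,\qquad z=f+\tfrac23v^3,\qquad \xi=\nabla f+v\nabla x.\tag{2.1}$$
The perturbation in Theorem 1.1 is any one that achieves the following conditions, which are generic by jet transversality.

- **(G1)** The branches of the caustic are in general position.
- **(G2)** The Reeb chords are nondegenerate and lie over distinct points off the caustic.
- **(G3)** If $n\ge2$, the height differences of two different pairs of sheets have parallel differentials only within a countable union of hypersurfaces.

A *disk* is a nonconstant holomorphic map from the upper half-plane $\mathbb H$ to $T^*M$, continuous on the compactified half-plane, whose boundary lifts to a curve $\gamma$ in $L$. This curve runs from the top of a chord, the *positive puncture*, to the bottom of that chord. It is continuous except at finitely many *negative punctures*, where it drops along a chord. By Stokes' theorem the area and the number of punctures are bounded, and no disk lacks a positive puncture.

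Let $I$ be the Morse index of a chord as a critical point of the positive height difference. Put $\operatorname{cd}=I$ at a negative puncture and $\operatorname{cd}=n-I$ at a positive one. Let $\mu$ be the intersection number of $\gamma$ with $\Sigma$, a crossing counting $+1$ when $v$ decreases. The formal dimension, which is the Fredholm index including the moduli of the domain, is
$$\dim=n-3+\mu+\sum_{\text{punctures}}(1-\operatorname{cd}).\tag{2.2}$$

### 2.2. Flow trees

A *flow tree* consists of a finite planar metric tree $T$, a nonconstant map $q\colon T\to M$, and a lift $\gamma$ of $q$ to $L$ along the path that runs around $T$. We call $\gamma$ the *contour*. It is continuous except at punctures. An oriented edge has two lifts $y\ne y'$, where $y$ is on the side traversed forwards. We require
$$\dot q=\xi(y')-\xi(y).\tag{2.3}$$
Thus the *height* $h=z(y)-z(y')$ satisfies $\dot h=-|\dot q|^2$. Time is denoted by $\tau$.

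Each leaf is a puncture or an end. At a *puncture* the edge is infinite, possibly constant, and $(y,y')$ tends to a chord. At an *end*, $y$ and $y'$ meet on $\Sigma$. The formal dimension is (2.2).

In [E] edges are unparametrized and constant edges are collapsed, each vertex carrying at most one puncture. That convention also admits *broken* trees, made of flow trees joined at punctures. By (2.2), the dimension of a broken tree is the sum of the dimensions of its pieces plus the number of breaks. So a broken tree of dimension $\le0$ has a piece of negative dimension.

### 2.3. Rigid trees

By a *vertex* we mean a leaf, a branch point, or a point where the contour meets $\Sigma$. The *corners* of a vertex $\alpha$ are the values of $\gamma$ between consecutive edges. Its *star* consists of $\alpha$ and short pieces of its edges. Counting constant edges as part of the vertex, put
$$D(\alpha)=n-3+\operatorname{val}(\alpha)+\mu(\alpha)+\sum_{\text{punctures at }\alpha}(1-\operatorname{cd}).$$
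Then
$$\dim T=\sum_\alpha D(\alpha)-(n-1)\,\#\{\text{edges}\}.\tag{2.4}$$
The following vertices are called *standard*.

**Leaves and 2-valent punctures.** A 2-valent puncture is a trivalent branch point with a constant edge leading to a puncture with $\operatorname{cd}=n$.

**$Y_\sigma$-vertices, $0\le\sigma\le3$.** These are trivalent, with distinct corners of which $\sigma$ lie on $\Sigma$. At each such corner $v$ increases through $0$, and both adjacent edges are transverse to the corresponding branch. The star is determined by its position in the intersection of the $\sigma$ branches. It depends smoothly on that position, because the substitution $q=q(0)+\tau Q$ turns the integrated equation (2.3) into a smooth contraction for $Q$.

**Switches and funnels.** These are 2-valent with one corner on $\Sigma$. Write (2.3) as $\dot q=V-v\nabla x$ with $V$ smooth, and put $b=Vx$, $a=V^2x$, $G=|\nabla x|^2$. Then
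$$2v\dot v=\dot x=b-Gv,\qquad \dot b=a+O(v).\tag{2.5}$$
A passage through $\Sigma$ requires $b=0$. Suppose $a\neq0$. Multiplied by $2v$, the vector field becomes smooth on $L$. It vanishes on $\{v=b=0\}$, and its normal eigenvalues solve $\rho^2+G\rho-2a=0$.

- If $a>0$ we have a saddle. A *switch* is a passage along the separatrix with $\rho>0$. It has $\mu=-1$.
- If $-G^2/8<a<0$ we have a node. A *funnel* is a passage both of whose halves are tangent to the weak eigendirection. It has $\mu=1$. On each side, an open set of flow lines reaches $\Sigma$ in this way.

These are the folded saddle and folded node of canard theory [SW].

In every case the nearby standard stars form a manifold of dimension $D(\alpha)$. Stars fit together if, on each edge, the flow lines issuing from its two vertices agree. This is $n-1$ equations per edge. A tree is *rigid* if it has dimension $0$, its vertices are standard, and these equations hold transversely.

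Call a segment between two trivalent branch points an *inner edge*. On each inner edge $e$ fix a bump function $\beta_e$ of integral $1$, supported away from all vertices.

**Lemma 2.1.** *Let $\Gamma$ be rigid, with small neighborhoods of its ends removed. Let $X$ be a bounded vector field along $\Gamma$ which, away from the vertices and for some numbers $l_e$, solves*
$$\dot X=\bigl(d\xi(y')-d\xi(y)\bigr)X+l_e\beta_e\dot q .\tag{2.6}$$

*(a) At a funnel, $dx(X)\to0$ from both sides.*

*(b) Suppose $X$ is continuous and, at each $Y_\sigma$-vertex, tangent to the $\sigma$ branches. If $\Gamma$ has a branch point then $X=0$ and $l=0$. Otherwise $X\in\mathbb R\dot q$.*

*Proof.* At a funnel, the point and the time at which a flow line reaches $\Sigma$ depend smoothly on the flow line. So $X$ tends to the variation of that point plus a multiple of $\dot q$. This gives (a).

For (b) we check that near each vertex $X$ is, modulo $\dot q$, a variation of standard stars. At a funnel this follows from continuity and the preceding paragraph. At a puncture it follows from boundedness, and at an end there is no condition. At a $Y_\sigma$-vertex, (2.6) has integrable coefficients, so $X$ is determined by its value there.

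At a switch, the divergence of the vector field is $-G/(\rho\tau)+O(1)$, so the Wronskian of (2.6) is unbounded. Moving the switch and shifting time give $n-1$ bounded solutions with independent limits. On each side they therefore span the bounded solutions, and continuity matches the two sides.

By rigidity all these variations vanish. Hence $X=0$ at the branch points, and $X=\phi\dot q$ with $\dot\phi=l_e\beta_e$. This gives (b). ∎

### 2.4. Weak trees

Fix a thin collar of $\Sigma$. A *jump* is a passage from a point $v>0$ of the collar to the point $-v$ in the same fiber. A *weak tree* is defined like a flow tree, with two changes. The contour need only have one-sided limits, all its discontinuities other than punctures being jumps. The map $q$ is locally Lipschitz and satisfies (2.3) almost everywhere. We compute $\mu$ after filling the jumps with short paths.

The flow line of the pair $(v,-v)$ runs directly to an end. So a jump can be *traded* for a short branch, and we identify weak trees that differ by finitely many trades. A weak tree with finitely many jumps is then a flow tree.

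Orient the edges away from the positive puncture. Heights do not increase along edges, and they are additive at vertices once jumps there are traded. Hence they are positive. In particular the corners of a vertex are distinct.

## 3. Compactness and transversality for trees

Subsection 3.1 proves a compactness lemma that will also serve for disks. Subsection 3.2 shows that strong regularity is open, and Subsections 3.3 and 3.4 show that it is dense.

### 3.1. Limits

Consider metric trees $T_\nu$ of a fixed rooted planar type, and curves $\gamma_\nu$ in $L$ that are continuous except for fixed punctures at the root and at some leaves. Each point of an edge is to determine two points $y_\nu,y'_\nu$ of $\gamma_\nu$, in the order of the contour. Suppose that all points of $T_\nu$ outside a set of length $o(1)$ are declared *good*, and that the following hold.

- **(A1)** There are maps $q_\nu$ satisfying the integrated form of (2.3) up to $o(1)$ along paths of bounded length. At good points, $\pi y_\nu$ and $\pi y'_\nu$ equal $q_\nu+o(1)$.
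- **(A2)** If an arc of $\gamma_\nu$ joins good points at distance $d$ and passes no leaf, then $z$ increases from its start to its finish by at most $Cd+o(1)$.
- **(A3)** For a part of $T_\nu$ cut out by good points, let its *area* be the height at its top minus the heights at its bottom points and negative punctures. This area is at least $-o(1)$. The corresponding part of $\gamma_\nu$ contains at most $C_\epsilon(\text{area}+o(1))$ disjoint arcs of diameter $\ge\epsilon$.
- **(A4)** Each side of an edge, and each corner, corresponds to an arc lying in a closed ball of $L$ on which $\pi$ is injective or which is contained in the collar.

**Lemma 3.1.** *A subsequence converges to a possibly broken weak tree with the same punctures and homotopy class. If the limit is unbroken and has no jumps, the contours converge uniformly.*

*Proof.* By (A3) the $\gamma_\nu$ can be reparametrized to be equicontinuous, so we may assume they converge uniformly. The maps from the sides of the edges to the new parameter are monotone. By Helly's theorem they subconverge pointwise, for any choice of the origin of time.

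The limiting lifts have one-sided limits and satisfy (2.3) by (A1). By (A2) and (A4) their discontinuities are jumps. Two jumps cannot follow each other in one fiber. Heights are nonnegative. Where a height vanishes, (A3) shows that the limit curve beyond that point is constant, and we delete that branch.

An infinite edge of positive height has $\int|\dot q|^2<\infty$. It therefore tends to a chord, because a pair near the diagonal reaches $\Sigma$ in finite time. On an edge of unbounded length, we put the origin of time successively where the height crosses a value not yet accounted for. Each new piece uses a definite area, so the process stops. By (A3), consecutive pieces meet at the same chord and no part of the limit curve is lost.

If there are no jumps, we can cut the limit into finitely many parts of small area. Then (A3) gives uniform convergence. ∎

The lemma applies to weak trees of pairs $(L_\nu,g_\nu)\to(L,g)$. Trade so that precisely the ends of height below a small constant are jumps, and fill the jumps. The area bounds the number of leaves, and (A1) and (A2) are clear. The area of a part is $\int|\dot q|^2$ plus the heights of its jumps, and $|\dot q|$ is bounded below away from chords and ends. So there the area controls the variation of $q$ and $z$, which determine $\gamma$ locally. This gives (A3), and (A4) follows after a bounded number of subdivisions.

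### 3.2. Stability

**Lemma 3.2.** *(a) If weak trees $T_\nu$ of $(L_\nu,g_\nu)$ converge to a rigid tree $\Gamma$, then for large $\nu$ they are the rigid trees obtained from $\Gamma$ by the implicit function theorem.*

*(b) Strong regularity is an open condition on $(L,g)$, and it implies $1$-regularity.*

*(c) Along a path of $1$-regular metrics, the rigid trees continue bijectively.*

*Proof.* (a) After trading, $T_\nu$ has the branch points of $\Gamma$ and possibly some small jumps near the corners of $\Gamma$ on $\Sigma$. We must show that its stars there are standard.

Near such a corner, $v$ vanishes at most once. At a $Y_\sigma$-vertex this is because the edges are transverse to the caustic. At a switch or funnel it is because $b$ in (2.5) is strictly monotone. At a $Y_\sigma$-vertex or switch, $v$ must pass from negative to positive. It therefore vanishes once, and a jump would force a second zero.

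At a funnel $b$ decreases, and the incoming and outgoing flow lines, if continued, both reach $\Sigma$ at $b=0$. After a jump with $b>0$ we would have $\dot x=b-Gv>0$ until $b=0$. The edge would then be the outgoing flow line and yet miss $\Sigma$, which is absurd. Jumps with $b<0$ are excluded by reversing time.

(b) Let $(L,g)$ be strongly regular. A limit of weak trees of dimension $\le0$ is unbroken, since no piece has negative dimension. Hence it is rigid. Openness and finiteness follow from (a).

(c) The continuation of a rigid tree keeps its combinatorial type. So its limit at any parameter has finitely many jumps and is a possibly broken flow tree of dimension $0$. By $1$-regularity the limit is rigid, and by (a) the continuation goes on. ∎

### 3.3. The dimension count

Near a pair with one or two members on $\Sigma$, equation (2.3) reads
$$\dot q=V(q)-\sum_iv_i\nabla x_i,\qquad v_i^2=x_i(q).\tag{3.1}$$
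Here $v_i=v$ for the member $y$ and $v_i=-v$ for the member $y'$. Each $v_i$ jumps only from positive to negative values.

**Lemma 3.3.** *Let $q,\tilde q$ solve (3.1) on a short interval $[0,\epsilon]$, with $v_i(\epsilon)\tilde v_i(\epsilon)>0$. Then*
$$\sup|q-\tilde q|\le C|q(0)-\tilde q(0)|+C\sum_{v_i(\epsilon)<0}|x_i(\epsilon)-\tilde x_i(\epsilon)|.$$

*Proof.* Put $w_i=v_i-\tilde v_i$ and $E_i=\operatorname{sgn}(w_i)(x_i-\tilde x_i)$. Then $|E_i|$ is Lipschitz. On an interval where $x_i>\tilde x_i$, we have $\operatorname{sgn}w_i=\operatorname{sgn}v_i$, so $E_i$ can only jump down. The same holds where $x_i<\tilde x_i$. Hence, as distributions,
$$\dot E_i\le-\operatorname{sgn}(w_i)\sum_j\langle\nabla x_i,\nabla x_j\rangle w_j+C|q-\tilde q|.$$
Divide by the value of $|\nabla x_i|$ at the center of the chart and add. There are at most two branches and they meet at a nonzero angle, so the diagonal terms dominate. Since $E_i(\epsilon)\ge0$ when $v_i(\epsilon)>0$, we obtain
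$$\int\sum|w_i|\le C|q(0)-\tilde q(0)|+C\sum_{v_i(\epsilon)<0}|E_i(\epsilon)|+C\epsilon\sup|q-\tilde q|.$$
Insert this in the integrated difference of the two equations (3.1). ∎

We now impose a condition **(T)** on the jets of $g$ along the caustic. It is generic by jet transversality, since varying $g$ varies the nonzero field $V$ freely.

- No integral curve of $V$ has contact of infinite order with $\{x_i=0\}$.
- On each intersection of branches, each of the equations $Vx_i=0$, $a=0$, $G^2+8a=0$, and each pair of them, defines a submanifold of the expected codimension.

Call a point of a weak tree *singular* if it is a vertex or a jump. By the first part of (T), the singular points form a closed nowhere dense set. We record a star by the pairs $(y,y')$ at its endpoints, which we take to be nonsingular. *Dimension* will mean upper box dimension.

**Lemma 3.4.** *The small stars with no jump at their center $\alpha$ lie in countably many families of dimension $d(\alpha)\le D(\alpha)$. Equality holds only for standard stars.*

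*Proof.* A vertex with a constant edge lies at a chord, so $d=0$. For such a vertex $D\ge0$, with equality only for a 2-valent puncture.

Let $\alpha$ be any other vertex which is not a leaf, with $\sigma$ corners on $\Sigma$. By Lemma 3.3 its star is a Lipschitz function of its position, which has $n-\sigma$ parameters, and of one number for each side with $v_i(\epsilon)<0$. A corner that contributes $m\in\{-1,0,1\}$ to $\mu(\alpha)$ has $1+m$ such sides. Hence
$$d\le n+\mu(\alpha)=D(\alpha)+3-\operatorname{val}(\alpha),$$
and each equation from (T) that holds at $\alpha$ lowers this bound by one. This settles valence $\ge4$.

In valence $3$, we have $d<D$ if an edge is tangent to the branch of an adjacent corner. Otherwise the position determines the star. Then $d=n-\sigma\le n+\mu=D$, with equality only for a $Y_\sigma$-vertex.

In valence $2$ the velocity is continuous, so $Vx_i=0$ for each corner on $\Sigma$. Thus $d<D$ unless $\sigma=1$, $a\ne0$ and $G^2+8a\neq0$. In that case $b$ is strictly monotone, so the singular point is isolated and both halves are trajectories of (2.5). A focus admits no such trajectory. At a saddle, $d=n-2\le n-1+\mu=D$, with equality only for a switch. At a node, $D=n$, and $d$ is $n-2$ plus the number of halves tangent to the weak direction. ∎

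### 3.4. Transversality

**Proposition 3.5.** *Strongly regular metrics are dense.*

*Proof.* Let $g_0$ satisfy (T). Choose a sequence of symmetric tensors $\psi_i$, supported off the caustic, which is dense among the tensors supported in each ball of a countable basis of $M\setminus\pi(\Sigma)$. Put $g=g_0+\sum c_i\psi_i$, where the $c_i$ are independent and uniformly distributed in very rapidly shrinking intervals. Then $g$ satisfies (T).

Let $n\ge2$. By parametric transversality for jets, almost surely no flow line has an arc in a hypersurface from (G3). So flow lines of different pairs of sheets meet in nowhere dense sets.

Let $T$ be a weak tree. Cover its singular set by finitely many disjoint, arbitrarily small stars, trading any jumps at their centers. One center may be prescribed. What remains are smooth segments, which we call *links*. For a *configuration* $A$, meaning a tree of stars joined by links, put
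$$c(A)=\sum d(\alpha)-(n-1)\,\#\{\text{links}\}.$$

Every configuration $A\subset T$ with a link has a *private ball*: a ball off the caustic that meets $A$ only in a segment of one link. To find it, take the highest link of $A$ leaving the top star of $A$. Heights decrease, and the edges leaving that star use different pairs of sheets. So, the stars being small, no other part of $A$ passes through the pairs $(y,y')$ near the start of this link. Parts using other pairs meet it in a nowhere dense set.

Sort such configurations into countably many types by fixing the families of the stars, the successive private balls, and small neighborhoods. We claim that almost surely the configurations of type $A$ have dimension at most $c(A)$, and do not exist if $c(A)<0$. We also claim that they are transversely cut out if all stars are standard.

We argue by induction. Remove the link with the private ball, leaving $A'$ and $A''$. Varying $g$ in the ball changes the vector field on the link arbitrarily. So for a suitable $(n-1)$-tuple $c'$ of coefficients, the matching equation takes the form $c'=F(A',A'')$ with $F$ smooth. The possible $A'$ and $A''$ do not depend on $c'$.

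If the set of pairs $(A',A'')$ is covered by $\delta^{-s}$ balls of radius $\delta$, the mean number of these balls meeting $F^{-1}(c')$ is $O(\delta^{n-1-s})$. The Borel–Cantelli lemma gives the dimension bound for almost every $c'$. For standard stars, Sard's theorem gives transversality. Fubini's theorem completes the induction. For $n=1$ there are no equations and the claim is trivial.

By (2.4) and Lemma 3.4, $0\le c(T)\le\dim T$. If $\dim T\le0$, every center is therefore standard. Since one center was arbitrary, all singular points are standard, and $T$ is rigid. ∎

Lemma 3.2(b) and Proposition 3.5 prove Theorem 1.1(a) for $P=1$.

## 4. The complex structure

We keep $L$ fixed and put the scaling into the complex structure. The structure in Theorem 1.1 is the push-forward by $s_\lambda$ of the one built here. Constants $C$ are independent of $\lambda$.

Embed $M$ in $\mathbb R^N$ as a real analytic submanifold. Near $\pi(L)$, the nearest point retraction extends to a holomorphic retraction $r$ onto a complexification $M_{\mathbb C}\subset\mathbb C^N$. Put $\Phi_\lambda(q,p)=r(q+i\lambda\xi)$. On bounded sets,
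$$\Phi_\lambda=q+i\lambda\xi+O(\lambda^2)\quad\text{in }C^\infty.\tag{4.1}$$

We adjust $\Phi_\lambda$ near finitely many prescribed points of $\Sigma$ around which $L$ and $g$ are analytic. The field $v\nabla x$ lifts to a nonvanishing field on $L$. Choose coordinates $w'$ that are constant along it, and replace $v$ by half its flow time from $\Sigma$. Then $w=(w_1,w')$ with $w_1=v^2$ is an analytic chart of $M$, and $\xi=\nabla f+v\,\partial/\partial w_1$ on $L$.

Let $\varphi^t$ be the complexified flow of $\nabla f$. In the chart $w$, the map
$$(q,p)\mapsto\varphi^{i\lambda}\bigl(q+i\lambda(\xi-\nabla f(q))\bigr)$$
also satisfies (4.1). Interpolate between it and $\Phi_\lambda$ with a fixed cutoff function near the given point of $T^*M$. Then (4.1) persists, and in the holomorphic *product chart* $w\circ\varphi^{-i\lambda}$ the image of $L$ near this point is exactly
$$w_1=v^2+i\lambda v,\qquad w'\in\mathbb R^{n-1}.\tag{4.2}$$
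Away from $\Sigma$, in any of our charts, a sheet is a graph $\operatorname{Im}w=\lambda\xi_\lambda(\operatorname{Re}w)$ with $\xi_\lambda$ converging in $C^\infty$. In charts that are real on $M$, the limit is $\xi$.

Let $J_\lambda=\Phi_\lambda^*i$. For a tangent vector $Y$ with horizontal and vertical parts $\dot q$ and $\dot\xi$, put $|Y|_\lambda^2=|\dot q|^2+\lambda^2|\dot\xi|^2$. By (4.1), on bounded sets $|Y|_\lambda$ is comparable to $|d\Phi_\lambda Y|$ and
$$\lambda\,\omega(Y,J_\lambda Y')=\langle Y,Y'\rangle_\lambda+O(\lambda)|Y|_\lambda|Y'|_\lambda .\tag{4.3}$$
So $J_\lambda$ is tame there. Away from the adjustments, $s_{\lambda*}J_\lambda$ is a fixed tame structure near the zero section. Extend it to a tame structure on $T^*M$ that is standard at infinity.

Disks on $L_\lambda$ have area $O(\lambda)$. By monotonicity they stay where the structure is integrable, so they become holomorphic functions $u\colon\mathbb H\to\mathbb C^N$. The maximum principle, the gradient estimate for harmonic functions and (4.3) give
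$$|\operatorname{Im}u|\le C\lambda,\qquad |u'(\zeta)|\le\frac{C\lambda}{\operatorname{Im}\zeta},\qquad \int_B|u'|^2\le C\lambda\int_Bu^*\omega\le C\lambda\tag{4.4}$$
for every $B\subset\mathbb H$. In particular $u$ is $C\lambda$-Lipschitz for the hyperbolic metric.

## 5. From disks to trees

We bound the oscillation of the boundary and then verify (A1)–(A4).

**Lemma 5.1.** *Let $B\subset\mathbb H$ be cut out by cross-cuts whose images under $u$ have total length $l$. Then $\partial B\cap\mathbb R$ contains at most $C_\epsilon(\int_Bu^*\omega+l)$ disjoint arcs on which $\gamma$ has diameter $\ge\epsilon$.*

*Proof.* Let $F$ be a local $\mathbb R^n$-valued defining function of $L$ in $T^*M$, away from the double points. Let $\chi\ge0$ be a cutoff function in its domain. Both are independent of $\lambda$, and we pull them back to $\mathbb H$. By (4.1) they are uniformly smooth functions of the harmonic functions $\operatorname{Re}u$ and $\operatorname{Im}u/\lambda$. Since $\Delta|F|\ge-|\Delta F|$, it follows that
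$$\Delta(\chi|F|)\ge-C\lambda^{-2}|u'|^2,\qquad|\nabla(\chi|F|)|\le C\lambda^{-1}|u'|.$$
The function $\chi|F|$ vanishes on $\mathbb R$. So Green's formula and (4.4) give
$$\lambda\int_{\partial B\cap\mathbb R}\chi\,|dF(J_\lambda\dot\gamma)|\le C\Bigl(\int_Bu^*\omega+l\Bigr).$$

As $L$ is Lagrangian, $|\omega(Y,J_\lambda\dot\gamma)|\le C|Y|\,|dF(J_\lambda\dot\gamma)|$ for $Y\in TL$. Taking $Y=\dot\gamma$ in (4.3) yields $|\dot\gamma|_\lambda\le C|dF(J_\lambda\dot\gamma)|$. For general $Y\in TL$, (4.3) then yields
$$|g(d\pi Y,d\pi\dot\gamma)|\le C\lambda|Y|\,|dF(J_\lambda\dot\gamma)|.$$
Away from $\Sigma$ this bounds the length of $\gamma$. Near $\Sigma$ it bounds the variation of $v^3$ and of coordinates that are constant along $\nabla x$. Finally, every arc of diameter $\epsilon$ has a subarc of comparable diameter away from the endpoints of the chords. ∎

*Proof of Theorem 1.2.* By Lemma 5.1 we can mark boundedly many points $\zeta_1<\dots<\zeta_m$ of $\mathbb R$, including the negative punctures, so that the arcs between them are as small as (A4) requires. Take one line with coordinate $\tau$ for each mark, and identify lines $j$ and $j+1$ for
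$$\tau\le-\tfrac\lambda\pi\log(\zeta_{j+1}-\zeta_j).$$
This is a rooted metric tree, and we may assume that its type is constant.

To a point $\tau$ of an edge associate the semicircle
$$t\mapsto\zeta_j-e^{-\pi(s+it)},\qquad s=\tau/\lambda,\quad 0\le t\le1,$$
where $\zeta_j$ is the first mark beyond the edge. Its endpoints define $y$ and $y'$. After each edge is shortened by $O(\lambda)$, these semicircles are disjoint. If $l(\tau)$ is the length of the image of a semicircle, then $\int l^2d\tau\le C\lambda^2$ by (4.4). Call $\tau$ good if $l(\tau)\le\sqrt\lambda$.

Let $q(\tau)=\int_0^1\operatorname{Re}u\,dt$. The Cauchy–Riemann equations and (4.1) give
$$\dot q=\lambda^{-1}\bigl[\operatorname{Im}u\bigr]_{t=0}^{t=1}=\xi(y')-\xi(y)+O(\lambda).$$
By (4.4), $q$ is within $C\lambda$ of the value of $u$ at the top of the semicircle. At a vertex the tops are at bounded hyperbolic distance from each other. This proves (A1).

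For (A2), apply Stokes' theorem to the region bounded by the arc, two quarter circles, and the hyperbolic geodesic joining their tops. Its area is nonnegative, and the last three curves have images of total length at most $Cd+o(1)$. Condition (A3) follows from Stokes' theorem and Lemma 5.1. Now apply Lemma 3.1. ∎

**Remark 5.2.** Suppose that the limit is a rigid tree $\Gamma$, some of whose ends may appear as jumps. For each end, add a mark at which the corresponding arc of $\gamma$ crosses $\Sigma$, and repeat the construction. The branch to this mark cannot be deleted before its lifts reach $\Sigma$, so it converges to the end. The limit now has no jumps. Thus the tree spanned by the punctures and the new marks converges to $\Gamma$, and the contours converge uniformly.

## 6. From trees to disks

Let $(L,g)$ and $\Gamma$ be as in Theorem 1.3, with product charts at all corners of rigid trees on $\Sigma$. Subsection 6.1 joins the Cauchy–Riemann equation to one with a known solution. Subsection 6.2 proves uniqueness and nondegeneracy along the way, and Subsection 6.3 concludes.

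### 6.1. A family of equations

**The domain.** For each branch point $\alpha$ take a copy of $\mathbb H$ with coordinate $\zeta_\alpha$ and punctures $0,1,\infty$. For an inner edge $e$ from $\alpha$ to $\alpha'$ put
$$\zeta_\alpha=j+e^{-\pi\ell_e/\lambda}\zeta_{\alpha'},$$
with $j=0$ or $1$ according to the planar order. The result $S_\ell$ is a half-plane with a boundary puncture for each leaf. In logarithmic coordinates it consists of compact cores of fixed shape and of strips $\{s+it:0\le t\le1\}$, and we give it the corresponding metric. If $\Gamma$ has no branch point, $S_\ell$ is a single strip.

Let $\ell^0$ be the lengths of $\Gamma$. Identify $S_\ell$ with $S=S_{\ell^0}$ by stretching the inner strips by the factors $1+(\ell_e-\ell^0_e)\beta_e$. Setting $\tau=\lambda s$ collapses $S$ onto $\Gamma$, if we prolong the ends by constant half-lines. So the contour of $\Gamma$ becomes a curve on $\partial S$.

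**An approximate solution near the ends.** The entire function
$$R(w_1)=\cosh\Bigl(\tfrac\pi\lambda\sqrt{w_1-\lambda^2/4}\Bigr)$$
sends $v^2+i\lambda v$ to $i\sinh(\pi v/\lambda)$. It maps the inside of the parabola (4.2) conformally onto the right half-plane. Call the part of $S$ over a fixed small neighborhood of an end a *cap*. On it, define $u^0$ in the product chart by
$$w'=\text{const},\qquad R(w_1)=\tfrac i2e^{-\pi(s+it-s_0)},$$
where $\lambda s_0$ is the time at which the edge reaches $\Sigma$.

**An approximate solution elsewhere.** Near the vertices that are not leaves, smooth the contour by convolving its coordinates with a fixed Gaussian, in a conformal parameter $s$ along each arc. At a corner on $\Sigma$ use the coordinates $(v,w')$. Since $v^2$ is Lipschitz in $\tau$,
$$|v(s)-v(s')|\,\bigl(|v(s)|+|v(s')|\bigr)\le C\lambda|s-s'|.$$
So the convolution $\hat v$, which is entire, satisfies $|\hat v(s+it)-v(s)|\le C\min(\sqrt\lambda,\lambda/|v(s)|)$ for $|t|\le 1$. Hence $\hat v^2+i\lambda\hat v=v(s)^2+O(\lambda)$. By (4.2) and Cauchy's estimates, the boundary values extend holomorphically to a collar of the arc of fixed width, with all derivatives $O(\lambda)$.

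Cut off these modifications of the contour away from the vertices, where they are $O(\lambda^2)$, and call the result $\gamma^0$. Extend $\Phi_\lambda\circ\gamma^0$ linearly in $t$ over the strips, and over the cores with derivatives $O(\lambda)$. Patch this extension with the caps and collars, and apply $r$. This defines $u^0\colon S\to M_{\mathbb C}$.

Put $\eta=\bar\partial u^0$. It vanishes on the caps and collars. With all its derivatives it is $O(\lambda)$ everywhere, and by (2.3) it is $O(\lambda^2)$ outside any fixed neighborhood of the vertices. It decays exponentially in $\tau$ at the punctures. Therefore
$$\int_S(|\eta|+|\nabla\eta|)+\int_{\partial S}|\eta|\longrightarrow0.\tag{6.1}$$

**The equations.** Fix a small $\epsilon>0$. Let $\mathcal N$ be the set of pairs $(\ell,u)$ with the following properties.

- $|\ell-\ell^0|\le\epsilon$, and $u$ maps $S$ to a fixed compact neighborhood of $\pi(L)$ in $M_{\mathbb C}$.
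- The boundary of $u$ lifts to a curve $\gamma$ in $L$ within distance $\epsilon$ of $\gamma^0$.
- The map $u$ tends to the given chords at the punctures of $\Gamma$. It extends over the punctures of $S$ that belong to ends, and $\gamma$ maps these to $\Sigma$.

If $\Gamma$ has no branch point, we remove translations by requiring $\langle\operatorname{Re}(u-u^0),\dot q\rangle=0$ at one point over a nonsingular point of $\Gamma$. In $\mathcal N$ consider
$$\bar\partial_\ell u=\theta\,dr_u(\eta),\qquad0\le\theta\le1.\tag{6.2}$$
For $\theta=1$ it has the solution $(\ell^0,u^0)$. Each end adds one modulus and one condition, so the index is $\dim\Gamma=0$.

Call a sequence of points of $S$ *ordinary* if it keeps a fixed distance from the part of $\partial S$ that $\gamma^0$ maps into some fixed neighborhood of $\Sigma$. As $\lambda\to0$, the constants in our estimates at ordinary points do not depend on that neighborhood.

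**Lemma 6.1.** *For solutions of (6.2) in $\mathcal N$, as $\lambda\to0$, we have $\ell\to\ell^0$, and $\gamma-\gamma^0$ and $u-u^0$ tend to zero uniformly. Moreover $|\operatorname{Im}u|\le C\lambda$, and all derivatives of $u$ are $O(\lambda)$ at ordinary points.*

*Proof.* The gradient of the Green function of $S$ has uniformly bounded integral. So $u$ differs by $O(\lambda)$ from the harmonic extension of its boundary values. This bounds $\operatorname{Im}u$, and it bounds $u-u^0$ in terms of $\gamma-\gamma^0$.

Near ordinary points, $u/\lambda$ has its boundary on submanifolds converging to translates of $\mathbb R^n$. If its gradient were unbounded, rescaling and reflection would give a nonconstant entire function with bounded imaginary part. So the gradient is bounded, and elliptic regularity bounds the higher derivatives.

Now repeat Section 5 with the strips of $S$ as edges. On the support of $\eta$, both $\eta$ and $du$ are $O(\lambda)$. So the right side of (6.2) changes the flow equation, the area inequality and Lemma 5.1 only by multiples of (6.1). By Lemma 3.1 and strong regularity, the solutions subconverge to a rigid tree near $\Gamma$. There are finitely many rigid trees, so for small $\epsilon$ this tree is $\Gamma$. The convergence is uniform as in Remark 5.2. ∎

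### 6.2. Uniqueness and nondegeneracy

**Proposition 6.2.** *For small $\lambda$ and every $\theta$, equation (6.2) has at most one solution in $\mathcal N$, and its linearization at a solution is injective.*

*Proof.* Suppose there are distinct solutions $(\ell,u)$ and $(\tilde\ell,\tilde u)$ along a sequence $\lambda\to0$. Truncate each cap at a cross-cut lying over a fixed interior point of its edge. Rescale $(\ell-\tilde\ell,u-\tilde u)$ to a pair $(l,\delta)$ with
$$|l|+\sup\|\delta\|_{L^1(\text{unit ball})}=1,\tag{6.3}$$
the supremum being taken over the truncated surface. In a chart, $\delta$ denotes the difference of coordinates, rescaled by the same factor. A kernel element is treated by the same argument, with $\tilde u=u$ and derivatives in place of differences.

*Step 1: ordinary points.* In a chart, $\delta$ satisfies a linear Cauchy–Riemann equation whose lower order and inhomogeneous terms are $O(\lambda)$. Its boundary condition is
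$$\operatorname{Im}\delta=\lambda A\operatorname{Re}\delta,\tag{6.4}$$
where $A$ is an average of $d\xi_\lambda$. By Lemma 6.1 and local elliptic estimates, $\delta$ is bounded in $C^2$ at ordinary points of the truncated surface, away from the cuts. It is holomorphic in the collars. Hence $|\bar\partial\delta|+|\Delta\delta|\le C\lambda$ near the vertices.

*Step 2: caps.* On a cap, $F=-ie^{\pi(s+it)}R(w_1\circ u)$ is holomorphic and real on the boundary. It extends over the puncture, where $R(w_1)=0$. On a cross-cut over an interior point of the edge, $\operatorname{Re}w_1\to v^2$ and $\operatorname{Im}w_1/\lambda\to(1-2t)v$, so $\arg F\to0$. By reflection and the maximum principle, $\operatorname{Re}F>0$ beyond this cross-cut.

Near such a cross-cut, $\frac\lambda\pi\log R(w_1)$ converges to $\sqrt{w_1}$, so it can replace $w_1$ as a coordinate. In the new coordinates the first component of $\delta$ is a multiple of $\log(F/\tilde F)$. Thus $\delta$ is holomorphic on the compactified cap and real on its boundary. By reflection and the maximum principle it is bounded there. So the bounds of Step 1 extend past the truncation.

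*Step 3: edges.* Over nonsingular points of $\Gamma$, any local limit of $\delta$ is a bounded holomorphic function on an infinite strip with real boundary values. It is therefore a real constant. Integrating the equation for $\delta$ over $t$ and using (6.4), we find that $\int_0^1\operatorname{Re}\delta\,dt$ satisfies (2.6) up to $o(1)$. After passing to a subsequence, $l$ converges, and away from the vertices $\delta$ converges to a bounded solution $X$ of (2.6).

*Step 4: vertices.* Fix a vertex that is not a leaf, and let $B$ be the part of $S$ over its $c$-neighborhood. It is a piece of a strip or of the three-punctured half-plane, with one boundary arc $I_j$ for each corner. Let $H_j$ be the harmonic measure of the $j$-th arc in that model domain, and let $m_j$ be the absolute value of its normal derivative. Since $\sum H_j=1$,
$$m_j=\sum_{k\ne j}m_k\ge C^{-1}\quad\text{on }I_j.\tag{6.5}$$

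For a corner $k$ on $\Sigma$, let $a_k+ib_k$ be the first component of $\delta$ in its product chart. By (4.2), $\lambda a_k=(v+\tilde v)b_k$ on $I_k$. So
$$E_k=\operatorname{sgn}(b_k)\,a_k=\lambda^{-1}(v+\tilde v)|b_k|$$
is Lipschitz on $I_k$. By the Cauchy–Riemann equations, its derivative is $\operatorname{sgn}(b_k)$ times the inward normal derivative of $b_k$.

Apply Green's formula to $H_k$ and $(b_k^2+\varepsilon^2)^{1/2}$, whose Laplacian is at least $-|\Delta b_k|$, and let $\varepsilon\to0$. The cross-cuts contribute $o(1)$ by Step 3, and $\int_B|\Delta b_k|\le Cc$ by Step 1. We get
$$[E_k]+\int_{I_k}m_k|b_k|\le\sum_{j\ne k}\int_{I_j}m_k|b_k|+Cc+o(1),\tag{6.6}$$
where $[E_k]$ is the increment along $I_k$.

If corner $j$ is not on $\Sigma$, then $|\operatorname{Im}\delta|\le C\lambda$ on $I_j$ by (6.4). Suppose it is on $\Sigma$. In its own chart, the last $n-1$ components of $\delta$ are real on $I_j$, hence bounded by reflection. Also $\lambda|a_j|\le C\sqrt c\,|b_j|$ there. Passing to another chart multiplies $\delta$ by a matrix with imaginary part $O(\lambda)$, whose real part is within $O(c)$ of the Jacobian at the vertex.

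At the vertex, the vector $\partial/\partial w_1$ of chart $j$ is normal to the $j$-th branch. Let $n_j$ be its length, and let $\vartheta>0$ be the smallest angle between the branches. Then on $I_j$,
$$|\operatorname{Im}\delta|\le C|b_j|+C\lambda,\qquad n_k|b_k|\le(\cos\vartheta+C\sqrt c)\,n_j|b_j|+C\lambda\quad(k\ne j).$$
Multiply (6.6) by $n_k$, add, and use (6.5). For small $c$ this gives
$$\sum_kn_k[E_k]+C^{-1}\int_{B\cap\partial S}|\operatorname{Im}\delta|\le Cc+o(1).\tag{6.7}$$

At a $Y_\sigma$-vertex or a switch, $v+\tilde v$ goes from negative to positive. So $[E_k]$ is the sum of the values of $|a_k|$ at the two endpoints of $I_k$, and (6.7) shows that $X$ is tangent to the $k$-th branch up to $O(c)$. At a funnel, $[E_k]$ is minus that sum, whose limit tends to $0$ with $c$ by Lemma 2.1(a). In all cases
$$\limsup_{\lambda\to0}\int_{B\cap\partial S}|\operatorname{Im}\delta|\le\epsilon(c),\qquad\text{where }\epsilon(c)\ge c\text{ tends to }0\text{ with }c.$$

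Apply Green's formula once more, against the bounded solution of $\Delta\psi=-1$ vanishing on the boundary of the model domain. This gives $\int_B|\operatorname{Im}\delta|\le C\epsilon(c)$. Interior gradient estimates and the Cauchy–Riemann equations then give
$$\int_B\operatorname{dist}(\cdot,\partial S)\,|\nabla\delta|\le C\epsilon(c).$$
By the weighted Poincaré inequality there is a single constant from which $\delta$ differs by at most $C\epsilon(c)$, in $L^1$ of every unit ball of $B$. In particular $X$ is continuous at the vertex.

*Step 5: conclusion.* Lemma 2.1(b), together with the normalization if $\Gamma$ has no branch point, gives $X=0$ and $l\to0$. By Steps 3 and 4, $\delta\to0$ in the norm (6.3) over every compact part of $\Gamma$. So the supremum in (6.3) is approached at times escaping to a puncture. Shifting time in Step 3, we get a nonzero bounded solution on $\mathbb R$ of $\dot X=-\operatorname{Hess}(h)X$. This contradicts the nondegeneracy of the chord. ∎

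### 6.3. Proofs of the theorems

*Proof of Theorem 1.3.* Fix a small $\lambda$. The solutions of (6.2) in $\mathcal N$, for $0\le\theta\le1$, form a compact set by Gromov compactness. Indeed, bubbles are excluded by exactness, and breaking is excluded because $\gamma$ stays near $\gamma^0$. By Lemma 6.1 no solution lies on the boundary of $\mathcal N$. By Proposition 6.2 the linearizations, which have index $0$, are isomorphisms. So the number of solutions is independent of $\theta$. For $\theta=1$ it equals one. ∎

*Proof of Theorem 1.1(b).* By Proposition 3.5, a short path in $\Omega$ joins $g$ to a strongly regular metric. By Lemma 3.2(c) it identifies the rigid trees, so we may assume that $g$ is strongly regular.

Near the finitely many corners of rigid trees on $\Sigma$, approximate $g$ and the functions $x,f$ of (2.1) by analytic ones. By Lemma 3.2 this preserves strong regularity and the rigid trees. It changes the projection of $L$ by a Hamiltonian diffeomorphism of $T^*M$, by which we pull back $J_\lambda$ at the end.

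Theorem 1.3 now assigns a rigid disk $u_\Gamma$ to each rigid tree $\Gamma$. By Theorem 1.2 and strong regularity, any sequence of disks of dimension $\le0$ with $\lambda\to0$ subconverges to a rigid tree $\Gamma$. By Remark 5.2 these disks eventually lie in its neighborhood $\mathcal N$, so they equal $u_\Gamma$. Hence for small $\lambda$ the structure $J_\lambda$ is regular and every rigid disk is some $u_\Gamma$.

Finally, suppose $u_\Gamma=u_{\Gamma'}$ along a sequence $\lambda\to 0$. Form the limit using the marks of both trees. It contains $\Gamma$ and $\Gamma'$, and each of them carries all the area. So $\Gamma=\Gamma'$. ∎

## 7. Low dimensions and examples

Subsections 7.1 and 7.2 treat the remaining cases of Theorem 1.1. Subsection 7.3 gives the examples announced in the introduction.

### 7.1. Swallowtails

For $n=2$ a generic front has finitely many swallowtail points, lying over no other branch and no chord. Near one of them, $\pi$ is $(a,v)\mapsto(a,x)=(a,v^3+av)$, and three sheets lie over the cuspidal region $27x^2\le-4a^3$. The middle sheet is the highest or the lowest; say it is the highest. In this chart a *jump* is a passage from the middle sheet to another one.

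Since $L$ is Legendrian, the differences of these sheets have differentials nearly parallel to $dx$. Their flow lines therefore cross the cuspidal region at a definite angle and cannot approach its tip.

A branch without punctures that stays in this chart is a single end. Indeed, an edge between the two outer sheets cannot acquire the middle sheet at a jump or branch point, because heights stay positive. Nor can it do so by crossing $\Sigma$, because it is transverse to the caustic. Such an edge could never terminate, so it does not occur. Hence the branch has no branch points.

**Compactness.** In (A3) and Lemma 5.1, treat the swallowtail points like the endpoints of chords. It remains to see that a discontinuity of a limit in this chart is a jump. For limits of weak trees this is clear. For disks, add marks on the arc in question so that each piece either satisfies (A4) or lies much closer to the tip than the discontinuity does. This resolves the discontinuity into jumps and branches. By the preceding paragraph the branches are single ends, so the discontinuity is a jump.

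**The dimension count.** Add to (T) the condition that the flow of the swallowtail sheet against any other sheet has $\dot x\ne0$ at the tip. An edge starting at the swallowtail point then avoids the cuspidal region. Its initial pair determines it, by Gronwall's lemma, since the Lipschitz constant of the field along it is $O(\tau^{-2/3})$. A vertex with such a corner has $\mu=0$ and $d=0<D$, so Lemma 3.4 still holds.

Rigid trees thus avoid the swallowtail points, and nothing else changes.

### 7.2. Several positive punctures

We prove Theorem 1.1(a) for $n\le2$ and any $P$. Call a tree *reduced* if it is unbroken, has no constant inner edge, and has distinct corners at each vertex.

At a vertex with two equal corners, a tree splits into two trees with $\dim T=\dim T_1+\dim T_2+3-n$. A constant line at a chord has dimension $-1$. So splitting and breaking as far as possible gives
$$\dim T+1\ge\sum(\dim T_i+1),\tag{7.1}$$
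summed over the nonconstant reduced pieces. As a vertex carries at most one puncture, it suffices to treat reduced trees. Lemma 3.4 applies to these.

If $n=1$, edges impose no equations. For any metric, a reduced tree of dimension $\le0$ is then rigid, with all vertices over cusps and chords. The area bound leaves finitely many such trees. From now on let $n=2$, where (T) is an open condition.

**Density.** We need a substitute for the private balls of Proposition 3.5. Regard any passage of an edge over a chord as a further vertex, with $d=0<D$. Each vertex is confined to a manifold $S_\alpha$ from a countable list. Shrinking it if necessary, we may assume that the edges at $\alpha$ are pairwise nonparallel if $\dim S_\alpha=2$, and transverse to $S_\alpha$ if $\dim S_\alpha=1$.

An edge germ is either determined by the position of its vertex or free to vary in an open family. Edges with a free germ impose no constraint, and we delete them. For a connected configuration $A$ of the remaining edges, put $c(A)=\sum\dim S_\alpha-\#\{\text{edges}\}$.

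Suppose $c\ge0$ for all connected parts of $A$. By Hall's theorem, each edge can be assigned to one of its vertices, with at most $\dim S_\alpha$ edges assigned to $\alpha$. The linearized equations are then block triangular with surjective diagonal blocks, so $A$ is transversely cut out. It therefore suffices to show that almost surely no configuration has $c<0$.

Take one with the fewest vertices. Both sides of each of its edges have $c=0$. Suppose edges $e\neq f$ overlap on a flow line of one pair of sheets, and let $A_e,A_f$ be their sides facing away from each other. If these approach the overlap from opposite directions, joining them gives a smaller counterexample. So they approach it from the same direction, and either can replace the other. By minimality they have equally many vertices.

Choose $e$ whose smaller side is as large as possible. An edge $f$ overlapping $e$ has the same property and is adjacent to $e$, since an edge between them would have two larger sides. So all edges overlapping $e$ leave one vertex along one flow line. They start at different points of that line, because the corners are distinct. The one that starts first has a private ball. Its two sides are transversely cut out with $c=0$, so there are countably many possibilities for them, independent of the metric in the ball. They match with probability zero.

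Thus almost surely every reduced tree of dimension $\le0$ is rigid and passes over chords only at its punctures.

**Openness and finiteness.** Let $g$ be such a metric. Let $T_\nu$ be reduced trees of dimension $\le0$ for metrics $g_\nu\to g$, with at most $P$ positive punctures. After trading short ends for jumps, the area bounds the number of leaves and the total length in $M$. By (T), $x$ or $Vx$ is strictly monotone near each visit of an edge to $\Sigma$. So the number of visits is bounded, and hence so is the number of jumps.

By the Arzelà–Ascoli theorem, a subsequence converges to a tree $T$ of the same dimension, possibly with several punctures at one vertex. By (7.1), $T$ has a single nonconstant piece $\Gamma$, which is rigid. Any extra punctures sit at punctures of $\Gamma$, and we rule them out.

Near a 1-valent puncture only two sheets occur, so $T_\nu$ has no branch point there. Near a 2-valent puncture the third sheet occurs on one arc. Along this arc $T_\nu$ has nearly constant velocity, so it passes over the chord at most once. The edges branching off lead directly to punctures of alternating signs. The first and last of these have $\operatorname{cd}=2$, so both are attached exactly over the chord, and they coincide.

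Hence $T=\Gamma$, and the proof of Lemma 3.2(a) gives openness and finiteness. This completes the proof of Theorem 1.1. ∎

### 7.3. Examples

**A $Y_2$-vertex.** Over the Euclidean plane take, up to additive constants, the sheets
$$0,\qquad x_1-2x_2\pm\tfrac23x_1^{3/2},\qquad 2x_1-x_2\pm\tfrac23x_2^{3/2}.$$
There is a $Y_2$-vertex at the origin, with outward velocities $(1,-2)$, $(1,1)$ and $(-2,1)$. If its edges continue to punctures with $\operatorname{cd}=0$, the tree is rigid.

**A funnel.** The sheets $\pm\frac23x_1^{3/2}$ and $x_2-\epsilon x_1x_2-1$, with $0<\epsilon<\frac18$, have funnels at the origin. If both edges of one continue to punctures with $\operatorname{cd}=1$, the tree is rigid. Like the previous tree, it persists under all small perturbations of $L$ and $g$.

**Two positive punctures when $n\ge3$.** Take three graphs $f_1>f_3>f_2$. Let a flow line of $f_1-f_2$ run from a critical point of index $1$ to a minimum. Let it cross transversely the stable manifold of an index $1$ critical point of $f_1-f_3$, at a point $m$ in the basin of a minimum of $f_3-f_2$. These are open conditions.

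We get a rigid line and a rigid tree with a $Y_0$-vertex at $m$. Join the two at $m$ along the sheet $f_1$. The resulting flow tree has two positive punctures and dimension $3-n$. Its only branch point is 5-valent, so it is simple and not rigid. Thus, for $L$ and all its small perturbations, an open set of metrics fails to be $2$-regular.
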